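\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bS{\mathbb S}
\def\bZ{\mathbb Z}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Real trace expansions via plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pseudo-differential operators, trace expansions, non-commutative residue, canonical trace}
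\subjclass[2020]{58J40, 58J42}

\begin{abstract}
We give a short proof of Fischer's theorem on the expansion of $\tr(A\eta(t\cL))$ as $t\to0^+$, where $A$ and $\cL$ are classical pseudo-differential operators, $\cL$ is elliptic and self-adjoint, and $\eta$ is a Schwartz function. The proof rests on one $L^2$-estimate for a function of $\cL$ applied to a localised plane wave. It needs no parametrix, and it does not use that $\eta(t\cL)$ is pseudo-differential. The non-commutative residue and the canonical trace are both identified by testing on the constant function. The same argument gives the expansion to all orders when $\eta$ does not vanish near $0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ and $\cL$ be classical pseudo-differential operators on a compact manifold, with $\cL$ elliptic and self-adjoint. The behaviour of $\tr(A\eta(t\cL))$ for small $t$ links the spectrum of $\cL$ to the symbol of $A$. Fischer \cite{fischer} expanded this trace for Schwartz functions $\eta$, and found two classical functionals in the constant term. One is the non-commutative residue $\res(A)$ of Guillemin and Wodzicki \cite{guillemin,wodzicki}. The other is the canonical trace $\TR(A)$ of Kontsevich and Vishik \cite{KV}. Our purpose is to give a simpler proof of her theorem.

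The usual proofs of such expansions begin by describing some function of $\cL$ within a calculus of operators. This may be the resolvent or the complex powers \cite{seeley,GS,lesch,grubb}, or the wave group \cite{hormander68,DG,LS}. It may also be $\eta(t\cL)$ itself, which is pseudo-differential by results going back to \cite{strichartz,HR}. Fischer takes the last route, through the Helffer--Sj\"ostrand formula and a parametrix of $\cL-z$ controlled in $z$.

For a trace, much less is needed. The definition of $A$ writes it as an integral of rank-one operators built from plane waves. It is therefore enough to know what $\eta(t\cL)$ does to one localised plane wave, up to an error in $L^2$, and such errors are controlled by self-adjointness alone. We use no parametrix, elliptic regularity, asymptotic summation or complex powers, and no result on the functional calculus beyond the spectral theorem.

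\medskip

Here is the statement, which is \cite[Theorem 1.1]{fischer}. We write $\bZ_n=\{-n,-n+1,\ldots\}$.

\begin{theorem}\label{thm_intro}
Let $M$ be a compact manifold without boundary, of dimension $n\geq2$, with a smooth positive density. Let $\cL\in\Psi^{m_0}_{cl}(M)$, $m_0>0$, be formally self-adjoint with positive principal symbol. Let $A\in\Psi^m_{cl}(M)$, $m\in\bC$, and $\eta\in\cS(\bR)$. Then $A\eta(t\cL)$ is trace-class for every $t\neq0$, and the following hold as $t\to0^+$.
\begin{enumerate}
\item If $0\notin\supp\eta$, then
$$
\tr(A\eta(t\cL))\sim\sum_{j\geq0}c_{m+n-j}\,t^{-\frac{m+n-j}{m_0}}.
$$
When $m\in\bZ_n$, the constant term is $c_0=\frac{\res(A)}{m_0}\int_0^\infty\eta(u)\frac{du}u$.
\item If $m_0\in\bN$, $m\notin\bZ_n$ and $\Re m>-n$, then for every integer $N>\Re m+n$,
$$
\tr(A\eta(t\cL))=\eta(0)\TR(A)+\sum_{j<N}c_{m+n-j}\,t^{-\frac{m+n-j}{m_0}}+o(1).
$$
\end{enumerate}
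In both parts the coefficients are local and are given by the same formula \eqref{eq_c}.
\end{theorem}

We obtain both parts from a single expansion, Theorem \ref{thm_main}. It also contains the uniform bounds and the non-integer orders $m_0$ treated in \cite[Theorems 2.13 and 2.18]{fischer}, and it continues Part (2) to all orders.

Several ingredients are borrowed. The action of a pseudo-differential operator on oscillating functions is classical \cite{hormander65}. The recursion in Section \ref{subsec_prop}, followed by Fourier inversion, is the one by which Guillemin and Sternberg compute the semi-classical symbol of $f(P)$; see \cite{GuSt} and \cite[Section 2]{GW}. This is the earlier argument closest to ours. Traces are computed by propagating individual states in \cite{CRR}, with coherent states, and plane waves are a familiar formal device for heat coefficients in physics \cite{nepomechie}. The subtraction of a Taylor polynomial in Section \ref{subsec_expansion} is the moment expansion of \cite{EGV}, and the recognition of $\TR$ as a finite part follows \cite{lesch,grubb}. For Schr\"odinger operators, the independence of such expansions from the self-adjoint extension is shown in Sj\"ostrand's appendix to \cite{CdV}.

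What we add is to run the recursion on a single vector, and to bound the error by a norm of $f$ that is homogeneous under dilations and finite on a monomial (Proposition \ref{prop_key}). The bound can then be integrated over all frequencies at once, and the dependence on $t$ follows by scaling.

\smallskip

Section \ref{sec_settings} contains the definitions and the full statements. The plane wave estimate is proved in Section \ref{sec_plane}, and the expansion in Section \ref{sec_proof}.

\section{Settings and statements}\label{sec_settings}

\subsection{Notation}

We write $\bN=\{1,2,\ldots\}$, $\bN_0=\bN\cup\{0\}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\varsigma$ is the surface measure on $\bS^{n-1}$. The inner product $(\cdot,\cdot)$ of $L^2$ is linear in the first variable, and $\|\cdot\|$ is its norm. As in \cite{fischer}, our conventions are
$$
e_\xi(x)=e^{2i\pi x\cdot\xi},\qquad \widehat v(\xi)=(v,e_\xi),\qquad
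\Op(b)v=\int_{\bR^n}b(\cdot,\xi)\,e_\xi\,\widehat v(\xi)\,d\xi .
$$
A pseudo-differential operator $B$ on $\bR^n$ with compactly supported kernel equals $\Op(b)$ with $b(\cdot,\xi)=e_{-\xi}Be_\xi$. It is classical of order $\nu\in\bC$ when $b\sim\sum_{j\geq0}b_{\nu-j}$, with $b_{\nu-j}$ homogeneous of degree $\nu-j$ in $\xi$.

Besides the definition of the classes $\Psi^\nu_{cl}(M)$ on a manifold, we use two standard facts \cite[Chapter I]{shubin}. Kernels are smooth off the diagonal. Properly supported classical operators preserve $C_c^\infty(M)$ and can be composed, their orders being added.

\subsection{The non-commutative residue and the canonical trace}

Let $B\in\Psi^\nu_{cl}(M)$ have its kernel compactly supported in $U\times U$, where $U$ is a chart, and let $b$ be its symbol there. If $\nu\in\bZ_n$, then
$$
\res(B)=\int_{U\times\bS^{n-1}}b_{-n}\,dx\,d\varsigma .
$$
If $\nu\notin\bZ_n$, then $\TR(B)$ is the constant term in the expansion
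\begin{equation}\label{eq_TR}
\int_{|\xi|\leq R}\int_U b(x,\xi)\,dx\,d\xi=\TR(B)+\sum_{0\leq j\leq\Re\nu+n}\beta_jR^{\nu+n-j}+o(1),\qquad R\to\infty.
\end{equation}
This determines it uniquely, since none of the exponents is $0$. Both quantities are integrals of densities which are independent of the coordinates and depend only on the kernel near the diagonal \cite{wodzicki,KV,lesch}. They are thus defined, and linear, on operators of order $\nu$ with compactly supported kernel in $M\times M$.

In \cite{fischer}, the density of $\TR(B)$ is the total $\xi$-integral of $b-\sum_{j<N}b_{\nu-j}$ for large $N$, each $b_{\nu-j}$ being extended as a homogeneous distribution. This agrees with \eqref{eq_TR}, because the integral of that distribution over $|\xi|\leq R$ is a multiple of $R^{\nu+n-j}$.

\subsection{The Mellin transform}

For $\phi\in\cS(\bR)$ and $K\in\bN_0$, put
$$
\phi^{[K]}(u)=\phi(u)-\sum_{k<K}\frac{\phi^{(k)}(0)}{k!}u^k=O(|u|^K).
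$$
For $\Re s>0$ and any $t>0$, the Mellin transform $\cM\phi(s)=\int_0^\infty\phi(u)u^{s-1}du$ satisfies
\begin{equation}\label{eq_mellin}
\cM\phi(s)=\int_t^\infty\phi(u)u^{s-1}du+\sum_{k<K}\frac{\phi^{(k)}(0)}{k!}\frac{t^{s+k}}{s+k}+\int_0^t\phi^{[K]}(u)u^{s-1}du .
\end{equation}
This formula continues $\cM\phi$ to $\Re s>-K$. Here and below, terms carrying a vanishing Taylor coefficient are omitted. The only poles are therefore the points $s=-k$ with $\phi^{(k)}(0)\neq0$.

\subsection{Setting and main trace expansion}

\begin{setting}\label{setting}
Let $M$ be a manifold without boundary of dimension $n\geq2$, compact or not, with a smooth positive density. Let $\cL\in\Psi^{m_0}_{cl}(M)$, $m_0>0$, be properly supported, with principal symbol $\ell_{m_0}>0$ off the zero section. We fix a self-adjoint operator on $L^2(M)$ which extends $\cL|_{C_c^\infty(M)}$, and denote it by $\cL$ too.
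\end{setting}

In Theorem \ref{thm_intro}, this extension is the usual self-adjoint realisation of $\cL$.

\begin{theorem}\label{thm_main}
In Setting \ref{setting}, let $A\in\Psi^m_{cl}(M)$, $m\in\bC$, have a compactly supported kernel. Put $s_j=(m+n-j)/m_0$. There are numbers $\gamma_j(A)$, $j\in\bN_0$, such that the following hold for all $\eta\in\cS(\bR)$.
\begin{enumerate}
\item The operator $A\eta(t\cL)$ is trace-class for $t\neq0$.
\item Assume that
\begin{equation}\label{eq_H}
\eta^{(k)}(0)=0\quad\text{for every }k\in\bN_0\text{ such that }m+km_0\in\bZ_n.
\end{equation}
Then no $s_j$ is a pole of $\cM\eta$, and we set
\begin{equation}\label{eq_c}
c_{m+n-j}=\frac1{m_0}\,\cM\eta(s_j)\,\gamma_j(A).
\end{equation}
For all $K,N\in\bN_0$ with $N>\Re m+n+Km_0$ and all $t\in(0,1]$,
\begin{equation}\label{eq_main}
\Big|\tr(A\eta(t\cL))-\sum_{j<N}c_{m+n-j}\,t^{-s_j}-\sum_{k<K}\frac{\eta^{(k)}(0)}{k!}\TR(\cL^kA)\,t^k\Big|\leq C(\eta)\,t^K,
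\end{equation}
where $C(\cdot)$ is a continuous semi-norm on $\cS(\bR)$.
\item The number $\gamma_j(A)$ is linear in $A$ and depends only on the first $j+1$ homogeneous terms of the local symbols of $A$ and $\cL$. If $m\in\bZ_n$, then $\gamma_{m+n}(A)=\res(A)$.
\end{enumerate}
\end{theorem}

\subsection{Consequences}

\begin{corollary}\label{cor}
We keep the setting of Theorem \ref{thm_main}.
\begin{enumerate}
\item If $\eta$ vanishes to infinite order at $0$, then for all $N\in\bN$ and $t\in(0,1]$,
$$
\Big|\tr(A\eta(t\cL))-\sum_{j<N}c_{m+n-j}\,t^{-s_j}\Big|\leq C(\eta)\,t^{-\Re s_N},
$$
with $C(\cdot)$ a continuous semi-norm on $\cS(\bR)$. If $m\in\bZ_n$, then $c_0=\frac{\res(A)}{m_0}\int_0^\infty\eta(u)\frac{du}u$.
\item Let $m\notin\bZ_n$. Suppose that $\eta$ is constant near $0$, or that $m+km_0\notin\bZ_n$ for all $k\in\bN$. Then for $N>\Re m+n$, as $t\to0^+$,
$$
\tr(A\eta(t\cL))=\eta(0)\TR(A)+\sum_{j<N}c_{m+n-j}\,t^{-s_j}+o(1).
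$$
\end{enumerate}
\end{corollary}

\begin{proof}
Condition \eqref{eq_H} holds in both cases. Apply \eqref{eq_main} with a large $N'$ in place of $N$, taking $K\geq-\Re s_N$ for (1) and $K=1$ for (2). The terms with $N\leq j<N'$ are $O(t^{-\Re s_N})$, and by \eqref{eq_mellin} their coefficients are bounded by semi-norms of $\eta$. In (2) we have $\Re s_N<0$. The value of $c_0$ comes from \eqref{eq_c} and Part (3) of the theorem.
\end{proof}

Theorem \ref{thm_intro} follows. Indeed, in its second part $m$ is not an integer and $m_0$ is, so no $m+km_0$ lies in $\bZ_n$.

\begin{remark}
Two points differ from the wording of \cite{fischer}. We exclude $t=0$, where the operator is $\eta(0)A$ and need not be trace-class unless $\eta(0)=0$. The factor $1/m_0$ in $c_0$ agrees with \cite[Proposition 4.2]{fischer}; it is missing from the formula for $c_0$ in Theorem 2.13 there.
\end{remark}

\begin{remark}
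Theorem \ref{thm_main} applies to any self-adjoint realisation of $\cL$ on an open set $\Omega\subset\bR^n$. For open sets, \cite{fischer} uses instead the Friedrichs extension $\cL_{\Omega'}$ of $v\mapsto(\cL v)|_{\Omega'}$, where $\Omega'\Subset\Omega$ is an auxiliary open set carrying the kernel of $A$. When $\cL$ is differential, this is Setting \ref{setting} with $M=\Omega'$.

For non-local $\cL$, the proof of \eqref{eq_main} needs the self-adjoint operator to agree with $\cL$ only in forming the vectors $\cL^kv$, for $k\leq\max(1,2K)$ and $v$ smooth and supported in a fixed compact set. It therefore applies unchanged to $\cL_{\Omega'}$ once $\Omega'$ contains their supports. The required size of $\Omega'$ depends on $K$, and we make no claim for smaller sets.
\end{remark}

\section{Functions of an elliptic operator on plane waves}\label{sec_plane}

We work in Setting \ref{setting}. Fix a chart $U$ in which the density is $dx$, and a real function $\chi\in C_c^\infty(U)$. Functions compactly supported in $U$ are extended by zero to $M$. Let $\sum_p\ell_{m_0-p}$ be the expansion of the symbol of $\cL$ in $U$. For $\xi=r\omega$ with $r\geq1$ and $\omega\in\bS^{n-1}$, we write
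$$
P=r^{-m_0}\cL,\qquad \ell=\ell_{m_0}(x,\omega).
$$
On $\supp\chi\times\bS^{n-1}$, the function $\ell$ takes its values in a compact interval $I\subset(0,\infty)$. This is our only use of ellipticity. All constants below are independent of $\xi$.

\subsection{The action of $\cL$}

Consider the differential operators
$$
D_j=\sum_{|\alpha|+p=j}\frac{(2i\pi)^{-|\alpha|}}{\alpha!}\,(\partial_\xi^\alpha\ell_{m_0-p})(x,\omega)\,\partial_x^\alpha .
$$
The order of $D_j$ is at most $j$, and $D_0$ is multiplication by $\ell$. The next lemma is standard.

\begin{lemma}\label{lem_plane}
For each $k\in\bN_0$ we have
\begin{equation}\label{eq_powers}
\|\cL^k(\chi e_\xi)\|\leq C_k\langle\xi\rangle^{km_0},\qquad\xi\in\bR^n.
\end{equation}
For each $N\in\bN_0$ there are $C$ and $d$ such that, for $r\geq1$ and all smooth $v$ supported in $\supp\chi$,
\begin{equation}\label{eq_plane}
\Big\|P(ve_\xi)-e_\xi\sum_{j<N}r^{-j}D_jv\Big\|\leq Cr^{-N}\|v\|_{C^d}.
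\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be properly supported of order $\nu\in\bR$, and let $\chi_1\in C_c^\infty(U)$ equal $1$ near $\supp\chi$. The kernel of $B$ is smooth off the diagonal, so integration by parts gives $\|(1-\chi_1)B(ve_\xi)\|\leq C_d\langle\xi\rangle^{-d}\|v\|_{C^d}$ for every $d$. If $b$ is the symbol of $\chi_1B\chi_1$, then
$$
\chi_1B(ve_\xi)=e_\xi\int_{\bR^n}b(\cdot,\xi+\zeta)\,e_\zeta\,\widehat v(\zeta)\,d\zeta .
$$
Apply Taylor's formula in $\zeta$. By Peetre's inequality, the remainder of order $N$ is $O(\langle\xi\rangle^{\nu-N}\langle\zeta\rangle^{N+|\nu-N|})$. Hence, for $d$ large enough,
$$
\Big\|B(ve_\xi)-e_\xi\sum_{|\alpha|<N}\frac{(2i\pi)^{-|\alpha|}}{\alpha!}\,\partial_\xi^\alpha b(\cdot,\xi)\,\partial_x^\alpha v\Big\|\leq C\langle\xi\rangle^{\nu-N}\|v\|_{C^d}.
$$
The case $B=\cL^k$, $N=0$ is \eqref{eq_powers}. For \eqref{eq_plane}, take $B=\cL$ and insert the homogeneous expansion of $b$.
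\end{proof}

\subsection{The action of $f(\cL)$}\label{subsec_prop}

For $f\in C^\infty(\bR)$ and $K,d\in\bN_0$, set
$$
\|f\|_{K,d}=\max_{0\leq k\leq d}\ \sup_{\lambda\neq0}\ |\lambda|^{k-K}|f^{(k)}(\lambda)|.
$$
This quantity is finite for $f(\lambda)=\lambda^K$, and it is homogeneous under dilations:
\begin{equation}\label{eq_scaling}
\|f(t\,\cdot)\|_{K,d}=|t|^K\|f\|_{K,d},\qquad t\neq0.
\end{equation}
When it is finite, $|f(\lambda)|\leq\|f\|_{K,0}|\lambda|^K$, so the domain of $f(P)$ contains $C_c^\infty(M)$.

\begin{proposition}\label{prop_key}
There are smooth functions $q_{j,k}(x,\omega)$, $0\leq k\leq2j$, vanishing for $x\notin\supp\chi$ and satisfying
\begin{equation}\label{eq_q0}
q_{0,0}=\chi,\qquad q_{j,0}=0\quad(j\geq1),
\end{equation}
with the following property. For all $K,N\in\bN_0$ there are $C$ and $d$ such that, for $r\geq1$ and $\|f\|_{K,d}<\infty$,
\begin{equation}\label{eq_key}
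\Big\|f(P)(\chi e_\xi)-e_\xi\sum_{j<N}r^{-j}\sum_{k\leq2j}q_{j,k}\,f^{(k)}(\ell)\Big\|\leq Cr^{-N}\|f\|_{K,d}.
\end{equation}
In the interior of $\{\chi=1\}$, the function $q_{j,k}$ is a universal polynomial in $\ell_{m_0},\ldots,\ell_{m_0-j}$ and their derivatives.
\end{proposition}

\begin{proof}
\emph{Step 1: exponentials.} Define $q_j(\tau)=q_j(\tau,x,\omega)$ for $\tau\in\bR$ by
$$
q_0=\chi,\qquad q_j(\tau)=i\sum_{p=1}^j\int_0^\tau e^{-i\sigma\ell}D_p\big(e^{i\sigma\ell}q_{j-p}(\sigma)\big)\,d\sigma\quad(j\geq1).
$$
The differential operator $e^{-i\sigma\ell}D_pe^{i\sigma\ell}$ is a polynomial in $\sigma$ of degree at most $p$. By induction, $q_j$ is a polynomial in $\tau$ of degree at most $2j$, supported in $\supp\chi$. Write $q_j=\sum_kq_{j,k}(i\tau)^k$. Then \eqref{eq_q0} and the last assertion are clear.

The functions $v_j=e^{i\tau\ell}q_j$ satisfy $\partial_\tau v_j=i\sum_{p=0}^jD_pv_{j-p}$, and their $C^d$-norms in $x$ grow polynomially in $\tau$. We may assume $N\geq1$. Put
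$$
V(\tau)=e_\xi\sum_{j<N}r^{-j}v_j(\tau),\qquad\text{so that}\quad V(0)=\chi e_\xi .
$$
Applying \eqref{eq_plane} to each $v_j$, with $N-j$ terms, gives $\|(\partial_\tau-iP)V\|\leq Cr^{-N}\langle\tau\rangle^{d_1}$ for some $d_1\in\bN$. Now $\partial_\tau(e^{-i\tau P}V)=e^{-i\tau P}(\partial_\tau-iP)V$ and $e^{i\tau P}$ is unitary, so
\begin{equation}\label{eq_duhamel}
\|e^{i\tau P}(\chi e_\xi)-V(\tau)\|\leq Cr^{-N}\langle\tau\rangle^{d_1+1},\qquad\tau\in\bR.
\end{equation}

\emph{Step 2: functions supported near $I$.} Fix $\theta\in C_c^\infty(0,\infty)$ with $0\leq\theta\leq1$ and $\theta=1$ near $I$. By Fourier inversion, $(\theta f)(\lambda)=\int e^{i\tau\lambda}g(\tau)\,d\tau$ with $g\in\cS(\bR)$. For $d=d_1+3$ we have
$$
\int|g(\tau)|\langle\tau\rangle^{d_1+1}d\tau\leq C\|\theta f\|_{C^d}\leq C'\|f\|_{K,d}.
$$
On $\supp\chi$ we also have $\int(i\tau)^ke^{i\tau\ell}g(\tau)\,d\tau=f^{(k)}(\ell)$. Integrating the difference in \eqref{eq_duhamel} against $g$ therefore proves \eqref{eq_key} with $(\theta f)(P)$ in place of $f(P)$.

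\emph{Step 3: the remaining part.} It remains to estimate $f(P)w$, where $w=(1-\theta(P))(\chi e_\xi)$. By \eqref{eq_q0}, Step 2 for $f=1$, $K=0$ and $2N$ terms says that $\|w\|\leq Cr^{-2N}$. By \eqref{eq_powers}, $\|P^{2K}w\|\leq\|P^{2K}(\chi e_\xi)\|\leq C$. The spectral theorem and the Cauchy--Schwarz inequality give
$$
\|f(P)w\|\leq\|f\|_{K,0}\|P^Kw\|\leq\|f\|_{K,0}\,\|P^{2K}w\|^{1/2}\|w\|^{1/2}\leq Cr^{-N}\|f\|_{K,0}.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\subsection{The trace as an integral over plane waves}

Near any point there are coordinates in which the density is $dx$: replace $x_1$ by a primitive of the density in $x_1$. Take a partition of unity $(\psi_p)$ so fine that any two of the supports lie in one such chart, which need not be connected. Then $A$ is a finite sum of operators $\psi_pA\psi_{p'}$. By linearity, we may assume that the kernel of $A$ is compactly supported in $U\times U$, with $U$ as in Section \ref{sec_plane}. Choose $\chi$ equal to $1$ near both projections of this support, and let $a\sim\sum_ja_{m-j}$ be the symbol of $A$.

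Since $A=\Op(a)\chi$, for $v\in L^2(M)$ we have, in the sense of distributions,
\begin{equation}\label{eq_rankone}
A\eta(t\cL)v=\int_{\bR^n}\big(v,\bar\eta(t\cL)(\chi e_\xi)\big)\,a(\cdot,\xi)e_\xi\,d\xi .
\end{equation}
Fix $t\neq0$ and apply \eqref{eq_key} with $K=0$ to $f=\bar\eta(tr^{m_0}\,\cdot)$. By \eqref{eq_scaling}, $\|f\|_{0,d}$ does not depend on $r$. Each $f^{(k)}$ is $O(r^{-\infty})$ on $I$, because $\eta$ is Schwartz. As $N$ is arbitrary, $\|\bar\eta(t\cL)(\chi e_\xi)\|=O(r^{-\infty})$.

Thus \eqref{eq_rankone} is an integral of rank-one operators which converges absolutely in trace norm. This proves Part (1), and shows that
\begin{equation}\label{eq_trace}
\tr(A\eta(t\cL))=\int_{\bR^n}\mu_\xi(\eta(t\,\cdot))\,d\xi,\qquad\text{where}\quad\mu_\xi(f)=\big(a(\cdot,\xi)e_\xi,\ \bar f(\cL)(\chi e_\xi)\big).
\end{equation}

\subsection{The expansion}\label{subsec_expansion}

Define distributions $T_j$, supported in $I$, by
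\begin{equation}\label{eq_T}
T_j(f)=\sum_{j_1+j_2=j}\ \sum_{k\leq2j_2}\int_{U\times\bS^{n-1}}a_{m-j_1}\,\overline{q_{j_2,k}}\,f^{(k)}(\ell)\,dx\,d\varsigma,
\end{equation}
and set $\gamma_j(A)=T_j(\lambda^{-s_j})$, where $\lambda$ denotes the variable.

Fix $K$ and $N>\Re m+n+Km_0$, and let $0\leq k\leq K$. In $\mu_\xi(f)$, we expand $a(x,r\omega)$ in powers of $r$ and apply \eqref{eq_key} to $\bar f(r^{m_0}\,\cdot)$. With \eqref{eq_scaling}, this gives, for some $d$ and all $r\geq1$,
$$
\Big|\int_{\bS^{n-1}}\mu_{r\omega}(f)\,d\varsigma(\omega)-\sum_{j<N}r^{m-j}\,T_j\big(f(r^{m_0}\,\cdot)\big)\Big|\leq Cr^{\Re m-N+km_0}\|f\|_{k,d}.
$$
The right-hand side is integrable against $r^{n-1}dr$ on $[1,\infty)$. For $|\xi|\leq1$, \eqref{eq_powers} gives $|\mu_\xi(f)|\leq C\|f\|_{k,0}$. Consequently the limit
\begin{equation}\label{eq_E}
E(f)=\lim_{R\to\infty}\Big(\int_{|\xi|\leq R}\mu_\xi(f)\,d\xi-\sum_{j<N}\int_1^Rr^{m+n-j}\,T_j\big(f(r^{m_0}\,\cdot)\big)\frac{dr}r\Big)
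\end{equation}
exists whenever $\|f\|_{k,d}<\infty$ for some $k\leq K$. It is linear in $f$, and $|E(f)|\leq C\|f\|_{k,d}$.

Let $t\in(0,1]$ and $\phi_j(u)=T_j(\eta(u\,\cdot))$. Since $I$ is compact in $(0,\infty)$, the map $\eta\mapsto\phi_j$ is continuous on $\cS(\bR)$. Taking $f=\eta(t\,\cdot)$ in \eqref{eq_E} and substituting $u=tr^{m_0}$, we turn \eqref{eq_trace} into
\begin{equation}\label{eq_split}
\tr(A\eta(t\cL))=E(\eta(t\,\cdot))+\sum_{j<N}\frac{t^{-s_j}}{m_0}\int_t^\infty\phi_j(u)\,u^{s_j-1}du .
\end{equation}
We expand the two kinds of terms. The implicit constants below are bounded by semi-norms of $\eta$.

By Taylor's formula, $\|\eta^{[K]}\|_{K,d}$ is bounded by a semi-norm of $\eta$. So $E(\eta^{[K]}(t\,\cdot))=O(t^K)$ by \eqref{eq_scaling}, that is,
\begin{equation}\label{eq_first}
E(\eta(t\,\cdot))=\sum_{k<K}\frac{\eta^{(k)}(0)}{k!}E(\lambda^k)\,t^k+O(t^K).
\end{equation}

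For the integrals in \eqref{eq_split}, we use the identities
$$
\phi_j^{(k)}(0)=\eta^{(k)}(0)\,T_j(\lambda^k),\qquad\cM\phi_j(s)=\cM\eta(s)\,T_j(\lambda^{-s}).
$$
The second follows from $\int_0^\infty\eta(u\lambda)u^{s-1}du=\lambda^{-s}\cM\eta(s)$ for $\Re s>0$, and then holds for all $s$ by continuation. Put
$$
z_{j,k}=m_0(s_j+k)=m+n-j+km_0.
$$
If $z_{j,k}=0$, then $m+km_0\in\bZ_n$, and \eqref{eq_H} gives $\eta^{(k)}(0)=0$. Hence $s_j$ is a pole of neither $\cM\eta$ nor $\cM\phi_j$. Apply \eqref{eq_mellin} to $\phi_j$ at $s=s_j$, with $K$ replaced by an integer larger than $K$ and $-\Re s_j$. Absorbing the additional terms in the error, we obtain
\begin{equation}\label{eq_second}
\frac{t^{-s_j}}{m_0}\int_t^\infty\phi_j(u)\,u^{s_j-1}du=c_{m+n-j}\,t^{-s_j}-\sum_{k<K}\frac{\eta^{(k)}(0)}{k!}\,\frac{T_j(\lambda^k)}{z_{j,k}}\,t^k+O(t^K).
\end{equation}

\subsection{Identification of the coefficients}

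By \eqref{eq_split}, \eqref{eq_first} and \eqref{eq_second}, Part (2) follows once we show that
\begin{equation}\label{eq_ident}
E(\lambda^k)-\sum_{j<N}\frac{T_j(\lambda^k)}{z_{j,k}}=\TR(\cL^kA)\qquad\text{for }k<K\text{ with }m+km_0\notin\bZ_n.
\end{equation}
Let $b$ be the symbol of $\chi\cL^kA$, so that $b(\cdot,\xi)=e_{-\xi}\,\chi\,\cL^k(a(\cdot,\xi)e_\xi)$. Since $\cL$ is symmetric, $\mu_\xi(\lambda^k)=\int_Ub(x,\xi)\,dx$. For $f=\lambda^k$, the definition \eqref{eq_E} thus reads
$$
\int_{|\xi|\leq R}\int_Ub(x,\xi)\,dx\,d\xi=E(\lambda^k)+\sum_{j<N}T_j(\lambda^k)\,\frac{R^{z_{j,k}}-1}{z_{j,k}}+o(1).
$$
Comparison with \eqref{eq_TR} shows that the left-hand side of \eqref{eq_ident} is $\TR(\chi\cL^kA)$. This equals $\TR(\cL^kA)$, because the kernel of $(1-\chi)\cL^kA$ vanishes near the diagonal. Part (2) is proved.

Finally, the linearity and locality of $\gamma_j(A)$ can be read from \eqref{eq_T} and the last assertion of Proposition \ref{prop_key}. If $m\in\bZ_n$ and $j=m+n$, then $s_j=0$, and \eqref{eq_q0} gives
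$$
\gamma_{m+n}(A)=T_{m+n}(1)=\int_{U\times\bS^{n-1}}a_{-n}\,dx\,d\varsigma=\res(A).
$$
This proves Part (3), and completes the proof of Theorem \ref{thm_main}. \qed

\end{document}
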